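\documentclass[10pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\title{Classification of the conformal metrics on $\mathbb{R}^{2m}$ with constant negative $Q$-curvature and finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{open}{Open Question}

\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\M}[1]{\mathcal{#1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\newenvironment{ex}{\medskip\noindent\emph{Example.}}{\medskip}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}
\maketitle

\begin{abstract}
We classify the conformal metrics on $\R{2m}$, $m\geq 2$, with constant negative $Q$-curvature and finite volume. Such a metric is uniquely determined by its volume and by the polynomial $p$ in its expansion at infinity. A pair (polynomial, volume) occurs if and only if the volume does not exceed an explicit threshold depending on $p$. When the threshold is finite and positive it is attained, and a $\log\log$ term then appears in the expansion. The main tool is a Kato-type inequality for $(-\Delta)^m$ in dimension $2m$, which gives uniqueness of normal solutions for arbitrary non-positive prescribed curvature and settles a borderline case left open by Huang, Ye and Zhou. For positive $Q$-curvature we show that every polynomial of degree at most $2m-2$ which is bounded from above occurs, and in dimension $4$ we find all the admissible pairs.
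\end{abstract}

\section{Introduction and statement of the main theorems}

Let $m\geq 2$ and $n:=2m$. We are concerned with the problem
\begin{equation}\label{eq0}
(-\Delta)^m u=Qe^{nu}\quad\textrm{in }\R{n},\qquad \alpha:=\frac{1}{|S^{n}|}\int_{\R{n}}e^{nu}dx<+\infty,
\end{equation}
whose solutions are smooth and describe the metrics $e^{2u}|dx|^2$ of constant $Q$-curvature $Q$ and volume $\alpha|S^n|$. We call $\alpha$ the \emph{normalized volume}. If $Q\neq 0$, adding a constant to $u$ reduces us to $Q=\pm(n-1)!$.

Set $\jp{x}:=(1+|x|^2)^{1/2}$, $\gamma:=\frac12(n-1)!|S^n|$ and, for $f\in L^1(\R{n})$,
$$\M{L}f(x):=\int_{\R{n}}\log\frac{|x-y|}{\jp{y}}\,f(y)dy,\qquad\textrm{so that}\quad(-\Delta)^m\M{L}f=-\gamma f.$$
Every solution of \eqref{eq0} splits as
\begin{equation}\label{repr}
u=v+p,\qquad v:=-\frac{Q}{\gamma}\M{L}(e^{nu}),\qquad p\textrm{ a polynomial with }\deg p\leq n-2.
\end{equation}
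For $Q<0$ this is due to L. Martinazzi \cite[Theorem 2]{mar2}. For $Q>0$ it is due to C-S. Lin \cite{lin} and Martinazzi \cite[Theorem 1]{mar1}, who also showed that $p$ is then bounded from above. We call $p$, taken modulo additive constants, the \emph{polynomial part} of $u$.

Consider first $Q<0$. In \cite{mar2} Martinazzi constructed radial solutions and proved, for all solutions, that $v\sim 2\alpha\log|x|$ and $\Delta^\ell v\to0$, $1\leq \ell\leq m-1$, along the rays outside an exceptional set $Z\subset S^{n-1}$. He asked whether all solutions are bounded from above, which polynomials occur, and whether $Z$ is needed. A. Hyder and Martinazzi \cite{HM} obtained solutions with any given $\alpha>0$ and any given $p$ such that $x\cdot\nabla p\to-\infty$, and Hyder \cite{hyd} weakened this assumption to $p\to-\infty$. T. K\"onig and Y. Wang \cite{KW} proved that $p$ is always bounded from above and that $v\sim 2\alpha\log|x|$ in all directions.

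The closest work to ours is that of X. Huang, D. Ye and F. Zhou \cite{HYZ} on prescribed non-positive curvature of polynomial growth. Define
\begin{equation}\label{astar}
\alpha_*(p):=\sup\bigg\{\alpha>0:\int_{\R{n}}e^{np}\jp{x}^{2n\alpha}dx<\infty\bigg\}\in[0,\infty],\qquad \sup\emptyset:=0.
\end{equation}
Applied to the curvature $-(n-1)!e^{np}$, their results give a solution of \eqref{eq0} when $\alpha<\alpha_*(p)$ and none when $\alpha>\alpha_*(p)$. They leave the borderline case open \cite[Remark 1.6]{HYZ}. To our knowledge, uniqueness was not known for any pair $(p,\alpha)$. We settle both points, and this completes the classification.

\begin{trm}\label{clas}
Let $Q=-(n-1)!$, let $p$ be a polynomial of degree at most $n-2$ and let $\alpha\in(0,\infty)$. Problem \eqref{eq0} has a solution with polynomial part $p$ and normalized volume $\alpha$ if and only if
$$\alpha\leq\alpha_*(p),$$
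and this solution is unique. Moreover $\alpha_*(p)>0$ if and only if $e^{np}\in L^1(\R{n})$, and $\alpha_*(p)=\infty$ if and only if $p(x)\to-\infty$ as $|x|\to\infty$. When finite, $\alpha_*(p)$ is rational.
\end{trm}

The solution of maximal volume behaves differently from all the others.

\begin{trm}\label{asym}
Let $u$ be the solution given by Theorem \ref{clas}. There is $c\in\R{}$ such that the following holds as $|x|\to\infty$.
\begin{enumerate}
\item[(i)] If $\alpha<\alpha_*(p)$, then $u(x)=p(x)+2\alpha\log|x|+c+O(|x|^{-\delta})$ for some $\delta>0$.
\item[(ii)] If $\alpha=\alpha_*(p)$, then
$$u(x)=p(x)+2\alpha\log|x|-\frac{k+2}{n}\log\log|x|+c+o(1),$$
where $k=k(p)\in\{0,\ldots,n-1\}$ is the integer given by Lemma \ref{poly} below.
\end{enumerate}
Finally, $u$ is bounded from above if and only if $p(x)\to-\infty$ as $|x|\to\infty$.
\end{trm}

Part (i) is contained in \cite{HYZ} and is included for completeness. Following \cite{mar2}, let $\M{P}_0$ be the set of polynomials of degree at most $n-2$ with $e^{np}\in L^1(\R{n})$, and let $\M{P}_\pm$ be the set of polynomial parts of solutions with $\pm Q>0$. All three sets are taken modulo constants.

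\begin{cor}\label{cor}
Let $Q=-(n-1)!$.
\begin{enumerate}
\item[(i)] $\M{P}_-=\M{P}_0$.
\item[(ii)] A solution is invariant under every Euclidean isometry which preserves its polynomial part.
\item[(iii)] For every $m\geq 3$ there are solutions with $u(te_1)\to+\infty$ and $|\Delta^{m-1}v(te_1)|\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{cor}

Thus Open Questions 1 and 3 of \cite{mar2} have negative answers (unbounded solutions can also be extracted from \cite{HYZ}). In dimension $4$, Theorem \ref{clas} says that the solutions, up to Euclidean isometries, are in one-to-one correspondence with the numbers $\alpha>0$ and $0<a_1\leq\ldots\leq a_4$, through $p=-\sum a_ix_i^2$.

Theorem \ref{clas} comes from a statement on general curvatures. Let $W\in L^\infty_{\loc}(\R{n})$, $W\geq 0$, $W\not\equiv0$. We say that $w$ is a \emph{normal solution with mass $\beta$} of
\begin{equation}\label{eqW}
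(-\Delta)^mw=-\gamma We^{nw}\quad\textrm{in }\R{n}
\end{equation}
if its \emph{density} $f:=We^{nw}$ is integrable, $\int f\,dx=\beta$, and $w-\M{L}f$ is constant. Set
$$\beta_*(W):=\sup\bigg\{\beta>0:\int_{\R{n}}W\jp{x}^{n\beta}dx<\infty\bigg\},\qquad\sup\emptyset:=0.$$

\begin{trm}\label{general}
Let $W$ be as above and $\beta\in(0,\infty)$.
\begin{enumerate}
\item[(i)] Equation \eqref{eqW} has at most one normal solution with mass $\beta$.
\item[(ii)] It has one if $\beta\leq\beta_*(W)$.
\item[(iii)] It has none if $\beta>\beta_*(W)$ and $W\leq C\jp{x}^\lambda$ for some $C,\lambda\geq 0$.
\end{enumerate}
\end{trm}

Part (iii) is \cite[Corollary 1.3]{HYZ}. Part (ii) was proved in \cite{HYZ} for $\beta<\beta_*(W)$ and continuous $W$ which is radial or of polynomial growth. In the plane such problems are treated with the maximum principle, see \cite{CN}, \cite{CYZ}. For $m\geq2$ one might try convexity, as for the thermal equilibrium measure of a logarithmic gas \cite[Section 2.5]{ser}, but this requires finite energy, which is not known a priori when $\beta=\beta_*(W)$. We prove instead that Kato's inequality, in the integrated form used for second order equations in $L^1$ \cite{BS}, survives for $(-\Delta)^m$ in dimension $2m$ if the sign function is replaced by a sufficiently stretched hyperbolic tangent (Proposition \ref{kato}). This gives both uniqueness and existence at the endpoint.

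We now turn to $Q>0$. After the work of A. Chang and W. Chen \cite{CC}, solutions with given $\alpha\in(0,1)$ and given $p$ were found by J. Wei and D. Ye \cite{WY} and in \cite{HM}, \cite{hyd}, always for polynomials with $p\to-\infty$. For $p$ bounded from above set
$$d(p):=\inf\bigg\{d\geq0:\sup_{y\in\R{n},\,r\geq1}r^{-d}\int_{B_r(y)}e^{np}dx<\infty\bigg\}.$$

\begin{trm}\label{pos}
Let $Q=(n-1)!$ and let $p$ be a non-constant polynomial of degree at most $n-2$, bounded from above. Then $d(p)\leq n-1$, and if
\begin{equation}\label{range}
\frac{d(p)}{n}<\alpha<1,
\end{equation}
then \eqref{eq0} has a solution with polynomial part $p$ and normalized volume $\alpha$. If $\deg p=2$, then $d(p)=n-\mathrm{rank}\,\nabla^2p$ and \eqref{range} is also necessary.
\end{trm}

Constant polynomials correspond to the spherical solutions, which have $\alpha=1$. Therefore $\M{P}_+$ consists of all the polynomials of degree at most $n-2$ which are bounded from above. With Corollary \ref{cor} this answers Open Question 2 of \cite{mar2}. In dimension $4$ Theorem \ref{pos} lists all the admissible pairs $(p,\alpha)$. For instance $p=-x_1^2$ occurs exactly for $\frac34<\alpha<1$. The necessary condition $\int e^{np}\jp{x}^{-2n\alpha}dx<\infty$ only requires $\alpha>\frac38$ in this case, so it is not sufficient; this was asked in \cite{HM}.

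\medskip

Section \ref{secgen} contains the proof of Theorem \ref{general}. Theorems \ref{clas} and \ref{asym} and Corollary \ref{cor} are proved in Section \ref{secneg}, and Theorem \ref{pos} in Section \ref{secpos}. We end with some questions. Integrals without a domain are over $\R{n}$, and the value of $C$ may vary from one occurrence to the next.

\section{Proof of Theorem \ref{general}}\label{secgen}

We begin with three elementary properties of $\M{L}$. The function $y\mapsto\int_{B_R}\big|\log\frac{|x-y|}{\jp{y}}\big|dx$ is bounded and tends to $0$ at infinity, so $\M{L}:L^1\to L^1_{\loc}$ is continuous. Since $\log|x|\in BMO$, Fubini's theorem gives
\begin{equation}\label{bmo}
\|\M{L}f\|_{BMO}\leq C\|f\|_{L^1}.
\end{equation}
Finally $|x-y|\leq\jp{x}\jp{y}$, so a normal solution with mass $\beta$ satisfies
\begin{equation}\label{upper}
w\leq\beta\log\jp{x}+C.
\end{equation}
In particular its density is locally bounded. By elliptic regularity $w$ is continuous, and it is smooth if $W$ is.

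Let $\M{M}$ be the Hardy--Littlewood maximal operator and $\nabla^j\varphi$ the full tensor of derivatives of order $j$. The next lemma is a known type of interpolation inequality, compare \cite{MS}, \cite{str}.

\begin{lemma}\label{interp}
If $\varphi\in C^\infty(\R{n})\cap BMO$ and $1\leq j\leq m-1$, then at every point
$$|\nabla^j\varphi|\leq C(n)\|\varphi\|_{BMO}^{1-j/m}\big(\M{M}|\nabla^m\varphi|\big)^{j/m}.$$
\end{lemma}

\begin{proof}
Fix $\rho\in C_c^\infty(B_1)$ with integral $1$ and with vanishing moments of orders $1,\ldots,m-1$, and let $\rho_r:=r^{-n}\rho(\cdot/r)$. Moving the derivatives onto $\rho_r$ and subtracting from $\varphi$ its mean on $B_r(x)$, we get $|\nabla^j\varphi*\rho_r(x)|\leq Cr^{-j}\|\varphi\|_{BMO}$. Taylor's formula with integral remainder gives
$$|\nabla^j\varphi*\rho_r(x)-\nabla^j\varphi(x)|\leq Cr^{m-j}\int_0^1\frac{1}{|B_r|}\int_{B_r}|\nabla^m\varphi(x-sz)|\,dz\,ds\leq Cr^{m-j}\M{M}|\nabla^m\varphi|(x).$$
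Add the two bounds and optimize in $r$.
\end{proof}

\begin{prop}\label{kato}
There is $C_0=C_0(n)$ with the following property. Let $\sigma\in L^1(\R{n})$, $c\in\R{}$ and $\varphi:=\M{L}\sigma+c$. Then for every $\Lambda>C_0\|\sigma\|_{L^1}$
\begin{equation}\label{eqkato}
\int\tanh\Big(\frac{\varphi}{\Lambda}\Big)\sigma\,dx\leq\bigg|\int\sigma\,dx\bigg|.
\end{equation}
\end{prop}

\begin{proof}
By homogeneity we may take $\Lambda=1$. Write $F:=\tanh$. Then $F'=1-F^2>0$, $|F^{(k)}|\leq C_kF'$ for all $k\geq1$, and $|(\log F')'|\leq2$.

\medskip

\noindent\emph{Step 1.} We claim that there is $\ve_0=\ve_0(n)>0$ such that $\int F(\varphi)\sigma\,dx\leq0$ whenever $\sigma\in C_c^\infty(\R{n})$, $\int\sigma\,dx=0$ and $\|\sigma\|_{L^1}\leq\ve_0$.

Let $b:=\|\varphi\|_{BMO}$. By \eqref{bmo} we have $b\leq C\ve_0$, and we may assume $b\leq 1$. The weight $\omega:=F'(\varphi)$ satisfies $\|\log\omega\|_{BMO}\leq4b$. If $\ve_0$ is small, the John--Nirenberg inequality shows that the mean of $\exp|\log\omega-(\log\omega)_B|$ on any ball $B$ is at most $2$, where $(\cdot)_B$ denotes the mean on $B$. Hence $(\omega)_B(\omega^{-1})_B\leq4$, that is, $\omega$ is an $A_2$ weight with constant at most $4$. Muckenhoupt's theorem then gives
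\begin{equation}\label{muck}
\int(\M{M}g)^2\omega\,dx\leq C(n)\int g^2\omega\,dx\quad\textrm{for all }g.
\end{equation}
For these two classical results see \cite[Chapters IV and V]{ste}.

By the chain rule, each component of $\nabla^m(F(\varphi))-\omega\nabla^m\varphi$ is a sum of terms bounded by
$$|F^{(k)}(\varphi)|\,|\nabla^{j_1}\varphi|\cdots|\nabla^{j_k}\varphi|,\qquad k\geq2,\quad j_i\geq1,\quad j_1+\ldots+j_k=m.$$
By Lemma \ref{interp} such a term is at most $C\omega\, b^{k-1}\M{M}|\nabla^m\varphi|\leq Cb\,\omega\,\M{M}|\nabla^m\varphi|$.

Since $\sigma$ has compact support and zero integral, $\nabla^j\varphi=O(|x|^{-j-1})$ for $j\geq1$. We can therefore integrate by parts $m$ times, the boundary terms on $\partial B_R$ being $O(R^{-1})$. Using the Cauchy--Schwarz inequality and \eqref{muck},
\begin{eqnarray*}
-\gamma\int F(\varphi)\sigma\,dx&=&\int F(\varphi)(-\Delta)^m\varphi\,dx\;=\;\int\nabla^m(F(\varphi))\cdot\nabla^m\varphi\,dx\\
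&\geq&\int|\nabla^m\varphi|^2\omega\,dx-Cb\int|\nabla^m\varphi|\,\big(\M{M}|\nabla^m\varphi|\big)\,\omega\,dx\\
&\geq&(1-Cb)\int|\nabla^m\varphi|^2\omega\,dx.
\end{eqnarray*}
The right-hand side is non-negative if $\ve_0$ is small.

\medskip

\noindent\emph{Step 2.} Let now $\sigma\in L^1$ with $\|\sigma\|_{L^1}<\ve_0/2$. Choose $\sigma_i\in C_c^\infty$ converging to $\sigma$ in $L^1$ and put $\delta_i:=\int\sigma_idx$. Fix $g\in C_c^\infty$ with $g\geq0$ and $\int g\,dx=1$, and set
$$g_i:=g(\cdot-ie_1),\qquad\varphi_i:=\M{L}(\sigma_i-\delta_ig_i)+c.$$
For large $i$ Step 1 applies to $\sigma_i-\delta_ig_i$, whence
$$\int F(\varphi_i)\sigma_i\,dx\leq\delta_i\int F(\varphi_i)g_i\,dx\leq|\delta_i|.$$
Since $\M{L}g_i\to0$ in $L^1_{\loc}$, a subsequence of $(\varphi_i)$ converges to $\varphi$ almost everywhere. As $F$ is bounded we can pass to the limit. This proves \eqref{eqkato} with $C_0=2/\ve_0$.
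\end{proof}

\begin{lemma}\label{stab}
Let $w_1,w_2$ be normal solutions of \eqref{eqW} with masses $\beta_1,\beta_2\leq\bar\beta$ and densities $f_1,f_2$. Then
$$\|f_1-f_2\|_{L^1}\leq C(n,\bar\beta)\,|\beta_1-\beta_2|^{1/2}.$$
If $\beta_1=\beta_2$, then $w_1=w_2$.
\end{lemma}

\begin{proof}
Let $\sigma:=f_1-f_2$, $\varphi:=w_1-w_2=\M{L}\sigma+c$ and $\Lambda:=3C_0\bar\beta$. We have $\sigma\varphi\geq0$ and
$$|\sigma|\leq\min\{1,n|\varphi|\}(f_1+f_2)\leq C(n,\bar\beta)\,|\tanh(\varphi/\Lambda)|\,(f_1+f_2).$$
Hence, by Proposition \ref{kato},
$$\bigg(\int|\sigma|dx\bigg)^2\leq2\bar\beta\int_{\{W>0\}}\frac{\sigma^2}{f_1+f_2}dx\leq C\int\tanh(\varphi/\Lambda)\,\sigma\,dx\leq C|\beta_1-\beta_2|.$$
If $\beta_1=\beta_2$, then $\sigma=0$. So $\varphi$ is constant, and it vanishes on $\{W>0\}$.
\end{proof}

Below the threshold we use minimization on the sphere, in the spirit of \cite{CC} and \cite{hyd}.

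\begin{lemma}\label{sub}
If $\beta>0$ and $\int W\jp{x}^{n\beta}dx<\infty$, then \eqref{eqW} has a normal solution with mass $\beta$.
\end{lemma}

\begin{proof}
Identify $\R{n}$ with $S^n$ minus a point by stereographic projection, and let
$$P:=\prod_{j=0}^{m-1}\big(-\Delta_{S^n}+j(n-1-j)\big)$$
be the Paneitz operator of $S^n$. On the space $\M{H}$ of functions in $H^m(S^n)$ with mean zero, $\int_{S^n}\varphi P\varphi$ is equivalent to the square of the $H^m$-norm. Up to an additive constant, the Green function of $P$ is $-\frac1\gamma\log\frac{|x-y|}{\jp{x}\jp{y}}$; see \cite{bec}.

Consider the finite measure $d\nu:=W\jp{x}^{n\beta}dx$ and the functional
$$J(\varphi):=\frac{1}{2\gamma}\int_{S^n}\varphi P\varphi+\frac\beta n\log\int e^{n\varphi}d\nu\in(-\infty,+\infty],\qquad\varphi\in\M{H}.$$
We have $J(0)<\infty$. Jensen's inequality, applied on a fixed ball of positive $\nu$-measure, gives $\log\int e^{n\varphi}d\nu\geq-C-C\|\varphi\|_{L^2(S^n)}$, so $J$ is coercive. It is weakly lower semicontinuous by Rellich's theorem and Fatou's lemma. Let $\varphi$ be a minimizer and put
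$$N:=\int e^{n\varphi}d\nu,\qquad w:=\varphi+\beta\log\jp{x}+\frac1n\log\frac\beta N,\qquad f:=We^{nw}.$$
Then $\int f\,dx=\beta$. Smooth functions on $S^n$ are bounded, so $J$ is differentiable in their direction, and we obtain
$$P\varphi=-\gamma\Big(f\,dx-\frac{\beta}{|S^n|}\mathrm{dvol}_{S^n}\Big)$$
as distributions on the whole of $S^n$. Green's formula gives $\varphi=\M{L}f-\beta\log\jp{x}+const$, that is, $w-\M{L}f$ is constant.
\end{proof}

For part (iii), and for the next section, we isolate the radial part of a solution. Given a normal solution with density $f$, set
$$T(t):=\int_{|y|>e^t}f\,dy,\qquad h(t):=-\int_0^tT(s)ds,\qquad\mu(t):=T(t-1)-T(t+1).$$

\begin{lemma}\label{radial}
Assume that $W\leq C\jp{x}^\lambda$ and let $w$ be a normal solution with mass $\beta$. There is $c\in\R{}$ such that for $|x|=e^t$, $t\geq2$,
\begin{equation}\label{split}
w(x)=\beta t+h(t)+c+E(x),
\end{equation}
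where
\begin{equation}\label{E}
E(x)\leq\beta\log2,\qquad|E(x)|\leq C\big(t\mu(t)+T(t/2)+e^{-t/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\log\frac{\max\{|x|,|y|\}}{\max\{1,|y|\}}=\int_0^t\chi_{\{|y|<e^s\}}ds$, and the integral of this function against $f(y)dy$ is $\beta t+h(t)$. Hence \eqref{split} holds with
$$E(x):=\int\log\frac{|x-y|}{\max\{|x|,|y|\}}f(y)dy\leq\beta\log2.$$
For $y\notin B_{|x|/2}(x)$ the quotient lies in $[\frac13,2]$ and differs from $1$ by at most $\frac{\min\{|x|,|y|\}}{\max\{|x|,|y|\}}$. Distinguishing $|y|\leq e^{t/2}$ from $|y|>e^{t/2}$, this region contributes at most $C(e^{-t/2}+T(t/2))$ to $|E|$.

By \eqref{upper}, $f\leq C\jp{y}^{N}$ for some $N\geq0$. Let $r:=|x|^{-N-1}$. On $B_{|x|/2}(x)\setminus B_r(x)$ the logarithm is $O(t)$, so this region contributes at most $Ct\mu(t)$. The ball $B_r(x)$ contributes at most $Ct|x|^Nr^n\leq Ce^{-t}$.
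\end{proof}

\noindent\emph{Proof of Theorem \ref{general}.} Part (i) is in Lemma \ref{stab}.

Part (ii) follows from Lemma \ref{sub} if $\beta<\beta_*(W)$. If $\beta=\beta_*(W)$, take normal solutions $w_i=\M{L}f_i+c_i$ with masses $\beta_i\uparrow\beta$. By Lemma \ref{stab} the densities $f_i$ converge in $L^1$ to some $f$ with $\int f\,dx=\beta$. Along a subsequence $f_i\to f$ and $\M{L}f_i\to\M{L}f$ almost everywhere. Evaluating $f_i=We^{n(\M{L}f_i+c_i)}$ at a point of convergence where $f>0$, we see that $c_i\to c\in\R{}$. Then $f=We^{n(\M{L}f+c)}$ almost everywhere, and $\M{L}f+c$ is the required solution.

For (iii), Lemma \ref{radial} gives $w=(\beta+o(1))\log|x|$, because $T(t)\to0$. Hence $W\jp{x}^{n(\beta-\ve)}\leq C_\ve f\in L^1$ for every $\ve>0$, and $\beta\leq\beta_*(W)$.
\hfill$\square$

\section{Proof of Theorems \ref{clas} and \ref{asym}}\label{secneg}

We need two facts about polynomials. The first is due to K\"onig and Wang \cite{KW}, and we recall the argument.

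\begin{lemma}\label{above}
Let $p$ be a polynomial of degree at most $n-2$ and let $0\leq f\in L^1(\R{n})$. If $e^{n(p+\M{L}f)}\in L^1(\R{n})$, then $p$ is bounded from above.
\end{lemma}

\begin{proof}
Suppose not. Since $r\mapsto\max_{\partial B_r}p$ is semialgebraic, there are $s>0$ and points $x_i$ with $|x_i|\to\infty$ and $p(x_i)\geq|x_i|^s$, see \cite[Theorem 3.1]{gor}. On the ball $D_i$ of center $x_i$ and radius $|x_i|^{-n}$ we have $p\geq|x_i|^s-C$. The mean of $x\mapsto\log\frac{|x-y|}{\jp{y}}$ on $D_i$ is at least $-C\log|x_i|$, uniformly in $y$, as one sees by treating $|y|\leq3|x_i|$ and $|y|>3|x_i|$ separately. Jensen's inequality gives $\int_{D_i}e^{n(p+\M{L}f)}dx\geq |x_i|^{-C}e^{n|x_i|^s}\to\infty$, a contradiction.
\end{proof}

The second is obtained by the usual method for the asymptotics of Laplace integrals.

\begin{lemma}\label{poly}
Let $p$ be a polynomial bounded from above and set $S(t):=e^t\int_{\partial B_{e^t}}e^{np}d\sigma$. Exactly one of the following holds.
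\begin{enumerate}
\item[(a)] $p(x)\leq-\delta|x|^\delta+C$ for some $\delta>0$.
\item[(b)] $\limsup_{|x|\to\infty}p(x)>-\infty$, and there are $a\in\mathbb{Q}$, $k\in\{0,\ldots,n-1\}$ and $c>0$ such that
$$S(t)=(c+o(1))\,t^ke^{-at}\quad\textrm{as }t\to\infty.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $p\leq-1$. Let $D:=\deg p$ and $y:=x/|x|^2$. The polynomial $q(y):=-|y|^{2D}p(y/|y|^2)$ is positive for $y\neq0$.

We apply Hironaka's theorem to $|y|^2q(y)$, in the form given in \cite{ati} and \cite[Theorem 2.3]{wat}. It provides a real analytic manifold $X$ and a proper analytic map $\pi$ from $X$ onto a neighborhood of $y=0$, which is an isomorphism over $\{y\neq0\}$, with the following property. Each point of $\pi^{-1}(0)$ is the center of a chart $z$ in which $(|y|^2q)\circ\pi$ and $\det d\pi$ are monomials times non-vanishing analytic functions. The factors $|y|^2\circ\pi$ and $q\circ\pi$ then have the same form. After multiplying one coordinate by a positive analytic function and shrinking the chart, we have $|z_i|<1$ and
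$$|x|=|z^{b}|^{-1},\qquad p=-U_1(z)|z^{\tau}|^{-1},\qquad dx=U_2(z)|z^{\nu-2nb}|\,dz.$$
Here $U_1,U_2$ are continuous and bounded between positive constants, and $b\neq0$, $\tau$, $\nu$ are vectors of non-negative integers; the entries of $\tau$ are non-negative because $1/p$ is bounded.

Cover $\pi^{-1}(0)$ by finitely many such charts. Choose continuous cut-off functions $\chi\geq0$, compactly supported in the charts and positive at their centers, whose sum is $1$ near $\pi^{-1}(0)$. The function $S$ is the density of the image of $e^{np}dx$ under $x\mapsto\log|x|$. For large $t$ it is therefore the sum of the contributions of the measures $\chi e^{np}dx$ on the orthants of the charts. On an orthant put $|z_i|=e^{-s_i}$, $s_i>0$. Then $\log|x|=b\cdot s$ and
$$\chi e^{np}dx=\chi U_2\exp\big(-nU_1e^{\tau\cdot s}\big)e^{-\ell\cdot s}ds,\qquad\ell_i:=\nu_i+1-2nb_i.$$
Let $I:=\{i:b_i>0,\ \tau_i=0\}$.

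If $I=\emptyset$, then $\tau\cdot s\geq\delta\, b\cdot s$ for some $\delta>0$. So $p\leq-C^{-1}|x|^\delta$ in the chart, whose contribution to $S(t)$ is $O(e^{-Nt})$ for every $N$. If this happens in all the charts, then (a) holds.

If $I\neq\emptyset$, then $p$ stays bounded while $|x|\to\infty$ when we let $s_i\to\infty$ for one $i\in I$ and fix the other variables. Let $a':=\min_{i\in I}\ell_i/b_i$, let $J\subset I$ be the set where the minimum is attained, and put $k':=|J|-1$. Write $s=(s_J,s')$ and $\chi e^{np}dx=e^{-a'b\cdot s}\Theta(s)ds$. If $i\notin J$, then either $\ell_i-a'b_i>0$, or $\tau_i>0$ and $\Theta$ decays faster than any exponential in $s_i$. Hence
$$0\leq\Theta(s)\leq Ce^{-\delta|s'|}$$
for some $\delta>0$. Moreover $\Theta(s_J,s')\to\Theta_\infty(s')$ when all the entries of $s_J$ tend to infinity, and $\Theta_\infty(s')>0$ when all the entries of $s'$ are large.

Up to a constant factor, the contribution of the orthant to $e^{a't}S(t)$ is the integral of $\Theta$ over the $k'$-dimensional simplex $\{s_J:b_J\cdot s_J=t-b'\cdot s'\}$, integrated then in $s'$. This simplex has volume proportional to $(t-b'\cdot s')_+^{k'}$. After rescaling it to a fixed simplex, dominated convergence shows that the contribution is $(c'+o(1))t^{k'}$ with $c'>0$. Summing over the orthants and the charts we obtain (b), where $a$ is the least of the numbers $a'$ and $k$ is the largest $k'$ among the charts with $a'=a$.
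\end{proof}

\noindent\emph{Proof of Theorem \ref{clas}.} Put $W:=2|S^n|^{-1}e^{np}$, so that $\gamma W=(n-1)!e^{np}$ and $\beta_*(W)=2\alpha_*(p)$. By \eqref{repr} and since $\Delta^mp=0$, a function $u$ solves \eqref{eq0} with polynomial part $p$ and normalized volume $\alpha$ if and only if $w:=u-p$ is a normal solution of \eqref{eqW} with mass $\beta=2\alpha$.

If $p$ is not bounded from above, Lemma \ref{above} shows that there is no solution and, taking $f=0$, that $e^{np}\notin L^1$ and $\alpha_*(p)=0$. If $p$ is bounded from above, then $W$ is bounded, and the first assertion follows from Theorem \ref{general}. In case (a) of Lemma \ref{poly} we have $\alpha_*(p)=\infty$. In case (b) the integral $\int e^{np}\jp{x}^{2n\alpha}dx$ is finite exactly when $2n\alpha<a$. Hence
\begin{equation}\label{aa}
\alpha_*(p)=\frac{\max\{a,0\}}{2n},
\end{equation}
and $e^{np}\in L^1$ if and only if $a>0$. This gives the remaining assertions.
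\hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{asym}.} We keep $W$, $w$ and $\beta=2\alpha$ as above and use Lemma \ref{radial}.

If $\alpha<\alpha_*(p)$, then \eqref{upper} gives $f\jp{x}^\ve\in L^1$ for some $\ve>0$, so $T(t)\leq Ce^{-\ve t}$. Now (i) follows from \eqref{split} and \eqref{E}.

Let $\alpha=\alpha_*(p)$. We are in case (b) of Lemma \ref{poly}, with $a=n\beta$. The function $h$ is decreasing, $h'=-T\to0$, and $h''(t)=e^t\int_{\partial B_{e^t}}f\,d\sigma$. By \eqref{split} and Lemma \ref{poly},
\begin{equation}\label{ode}
h''(t)=A(t)\,t^ke^{nh(t)},\qquad A(t)=(A_\infty+o(1))\frac{\int_{\partial B_{e^t}}e^{nE}e^{np}d\sigma}{\int_{\partial B_{e^t}}e^{np}d\sigma},
\end{equation}
for a constant $A_\infty>0$. By \eqref{E}, for large $t$ we have
\begin{equation}\label{A}
C^{-1}e^{-Ct\mu(t)}\leq A(t)\leq C.
\end{equation}

\noindent\emph{Step 1: $E\to0$.} We have $\int_{t/2}^t(h''+\mu)\,ds\leq3T(\frac t2-1)=o(1)$. So there is $s=s(t)\in[\frac t2,t]$ with $h''(s)+\mu(s)=o(1/t)$. At this point $A(s)\geq C^{-1}$ by \eqref{A}, and therefore $s^ke^{nh(s)}=o(1/t)$. Since $h$ is decreasing,
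$$t^ke^{nh(t)}\leq2^ks^ke^{nh(s)}=o(1/t).$$
The upper bound in \eqref{A} now gives $h''(t)=o(1/t)$, and so $\mu(t)=\int_{t-1}^{t+1}h''ds=o(1/t)$. By \eqref{E}, $E(x)\to0$ as $|x|\to\infty$, and consequently $A(t)\to A_\infty$.

\medskip

\noindent\emph{Step 2.} Let $\kappa:=\frac{k+2}{n}$, define $c_0$ by $A_\infty e^{nc_0}=\kappa$, and put $\zeta(t):=h(t)+\kappa\log t-c_0$. Then
$$\zeta''=\frac{\kappa}{t^2}\bigg(\frac{A(t)}{A_\infty}e^{n\zeta}-1\bigg),\qquad\zeta'(t)\to0.$$
Given $\ve>0$, there are $t_0,\delta>0$ such that $\zeta''(t)\geq\delta t^{-2}$ at every $t\geq t_0$ with $\zeta(t)\geq\ve$. At such a point $\zeta'(t)<0$, for otherwise $\zeta$ would be increasing and strictly convex from $t$ on, which is incompatible with $\zeta'\to0$. Hence, once $\zeta$ is below $\ve$ after time $t_0$, it remains so. On the other hand $\zeta\geq\ve$ cannot hold on all of $[t_0,\infty)$, since this would give $\zeta'\leq-\delta/t$ and $\zeta\to-\infty$. Thus $\limsup\zeta\leq\ve$. The same reasoning applies to $-\zeta$, so $\zeta\to0$. With \eqref{split} and Step 1, this proves (ii).

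\medskip

In both cases $u-p\sim2\alpha\log|x|$. Hence $u\to-\infty$ in case (a) of Lemma \ref{poly}, while $\limsup_{|x|\to\infty}u=+\infty$ in case (b).
\hfill$\square$

\medskip

\noindent\emph{Proof of Corollary \ref{cor}.} Part (i) is contained in Theorem \ref{clas}. If $\Gamma$ is a Euclidean isometry, then $\M{L}(f\circ\Gamma)-(\M{L}f)\circ\Gamma$ is constant. So $u\circ\Gamma$ has polynomial part $p\circ\Gamma$, and (ii) follows from uniqueness.

For (iii) we take the polynomial $p=-(1+x_1^2)|\widetilde x|^2$, $\widetilde x=(x_2,\ldots,x_n)$, considered in \cite{mar2}. We have $\int e^{np}d\widetilde x=C\jp{x_1}^{1-n}$, and the part of $\int e^{np}dx$ coming from $|\widetilde x|>r/2$ is exponentially small in $r$. So $\int_{|x|>r}e^{np}dx$ is comparable to $r^{2-n}$. Thus $a=n-2$, $k=0$ and $\alpha_*(p)=\frac{n-2}{2n}$ by \eqref{aa}. Since $n\geq6$, we can choose $\frac1n<\alpha\leq\alpha_*(p)$. Let $u$ be the corresponding solution. On $B_{1/t}(te_1)$ we have $p\geq-C$ for $t\geq 1$, so Theorem \ref{asym} gives $e^{nu}\geq C^{-1}t^{2n\alpha}(\log t)^{-2}$ there for large $t$. Hence $u(te_1)\to+\infty$ and
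$$|\Delta^{m-1}v(te_1)|=c_n\int\frac{e^{nu(y)}}{|te_1-y|^{n-2}}dy\geq\frac{t^{2n\alpha-2}}{C(\log t)^2}\to\infty,$$
where $c_n>0$.
\hfill$\square$

\begin{ex}
The integer $k$ need not vanish. For $n\geq6$ let
$$p=-(1+x_2^2)x_3^2-(1+x_1^2+x_2^2)(x_4^2+\ldots+x_n^2).$$
Integrating $e^{np}$ in $x_3,\ldots,x_n$ gives $C\jp{x_2}^{-1}(1+x_1^2+x_2^2)^{\frac{3-n}{2}}$, so that $\int_{|x|>r}e^{np}dx$ is comparable to $r^{4-n}\log r$. Here $\alpha_*(p)=\frac{n-4}{2n}$ and $k=1$.
\end{ex}

\section{The case $Q>0$}\label{secpos}

In this section $p$ is as in Theorem \ref{pos} and we write
$$K:=e^{np},\qquad V:=\{\xi\in\R{n}:\partial_\xi p\equiv0\}.$$
We shall minimize a free energy, an approach which comes from statistical mechanics, see \cite{CLMP}, \cite{kie}. Since $K$ need not decay, the main issue is compactness, which rests on the following lemma.

\begin{lemma}\label{Phi}
We have $d(p)\leq n-1$. If $d(p)<\theta<n$ and $\ve>0$ is small, then
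$$\Phi(y):=\int K(x)|x-y|^{-\theta}e^{\ve|\log|x-y||}dx$$
is bounded, and $\Phi(y)\to0$ as $\dist(y,V)\to\infty$.
\end{lemma}

\begin{proof}
Write $p=p_D+\ldots+p_0$ with $p_j$ homogeneous of degree $j$, and choose a unit vector $\xi$ with $p_D(\xi)\neq0$. For each $x$ there are $t_1,\ldots,t_D\in\mathbb{C}$ such that
$$|p(x+t\xi)|=|p_D(\xi)|\prod_j|t-t_j|\geq|p_D(\xi)|\min_j|t-\mathrm{Re}\,t_j|^D.$$
Since $K\leq Ce^{-n|p|}$, we get $\int_{\R{}}K(x+t\xi)dt\leq C$ uniformly in $x$. Therefore $d(p)\leq n-1$.

Take $\ve$ with $d(p)<\theta-\ve$ and $\theta+\ve<n$. Since $K$ is bounded, a dyadic decomposition shows that $\Phi$ is bounded, and that the contribution of $|x-y|>R$ tends to $0$ as $R\to\infty$, uniformly in $y$.

Next we recall why the norm of the polynomial $p(y+\cdot)$ tends to infinity with $\dist(y,V)$; compare \cite[Section 10.2]{hor}. Suppose that the polynomials $p(y_i+\cdot)$ are bounded, and let $V_j:=\{\xi:\partial_\xi p_j\equiv0\}$. The terms of degree $D-1$ show that $\partial_{y_i}p_D$ is bounded. After changing the $y_i$ by bounded vectors we may therefore assume $y_i\in V_D$. Then $(p-p_D)(y_i+\cdot)$ is bounded, and in the same way we may assume $y_i\in V_D\cap V_{D-1}$. Continuing, we find that the original points are at bounded distance from $V_D\cap\ldots\cap V_1=V$.

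Now let $\dist(y_i,V)\to\infty$. Along a subsequence $p(y_i+\cdot)/\|p(y_i+\cdot)\|$ converges to a non-zero polynomial, which is non-positive because $p$ is bounded from above. Hence $K(y_i+\cdot)\to0$ almost everywhere. Dominated convergence on $B_R$ and the uniform bound outside $B_R$ give $\Phi(y_i)\to0$.
\end{proof}

For a probability measure $\lambda$ and a finite measure $\lambda'$ on a Euclidean space, the relative entropy is $H(\lambda|\lambda'):=\int\log\frac{d\lambda}{d\lambda'}d\lambda$ if $\lambda\ll\lambda'$, and $+\infty$ otherwise. We use the Donsker--Varadhan formula \cite[Section 1.4]{DE},
\begin{equation}\label{DV}
H(\lambda|\lambda')=\sup_\psi\bigg(\int\psi\,d\lambda-\log\int e^\psi d\lambda'\bigg).
\end{equation}
The supremum can be taken over the bounded continuous functions or over the bounded Borel functions. By monotone convergence, Borel functions which are bounded from below and satisfy $\int e^\psi d\lambda'<\infty$ are also admissible.

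\begin{prop}\label{gibbs}
If $d(p)<\theta<n$, there is a smooth positive probability density $g$ on $\R{n}$ with $\int g\log\jp{x}dx<\infty$ such that
$$g=N^{-1}Ke^{-2\theta U},\qquad U(x):=\int\log|x-y|\,g(y)dy,$$
for a constant $N>0$.
\end{prop}

\begin{proof}
For a probability measure $\rho$ on $\R{n}$, let $\widehat\rho$ be the finite measure $K(x)|x-y|^{-\theta}dx\,d\rho(y)$ on $\R{n}\times\R{n}$, and set
$$\M{F}(\rho):=H(\rho\otimes\rho\,|\,\widehat\rho).$$
The functional $\M{F}$ is invariant under translations by vectors of $V$, and it is finite on bounded densities with compact support. Choosing $\psi(x,y)=\ve|\log|x-y||-\log\Phi(y)$ in \eqref{DV}, for which $\int e^\psi d\widehat\rho=1$, we find
\begin{equation}\label{coer}
\int\bigg(\ve\int\big|\log|x-y|\big|\,d\rho(x)-\log\Phi(y)\bigg)d\rho(y)\leq\M{F}(\rho).
\end{equation}
In particular $\M{F}$ is bounded from below.

\medskip

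\noindent\emph{Step 1: Existence of a minimizer.} Let $(\rho_i)$ be a minimizing sequence. By \eqref{coer} there are points $y_i$ such that $\int|\log|x-y_i||\,d\rho_i(x)\leq C$ and $-\log\Phi(y_i)\leq C$. By Lemma \ref{Phi}, $\dist(y_i,V)$ is bounded, so after translations along $V$ we may assume that $(y_i)$ is bounded. Then $(\rho_i)$ is tight, and a subsequence converges weakly to a probability measure $\rho$.

If $\psi$ is bounded and continuous, so is $y\mapsto\int e^{\psi(x,y)}K(x)|x-y|^{-\theta}dx$. Hence $\widehat\rho_i\rightharpoonup\widehat\rho$. Also $\rho_i\otimes\rho_i\rightharpoonup\rho\otimes\rho$. By \eqref{DV} we get $\M{F}(\rho)\leq\liminf\M{F}(\rho_i)$, so $\rho$ is a minimizer.

\medskip

\noindent\emph{Step 2: The Euler--Lagrange equation.} Since $\M{F}(\rho)<\infty$, we have $\rho=g\,dx$, and $\log|x-y|$ is $\rho\otimes\rho$-integrable by \eqref{coer}. Therefore
\begin{equation}\label{free}
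\M{F}(\rho)=\int g\log\frac gK\,dx+\theta\int\!\!\int\log|x-y|\,g(x)g(y)\,dxdy,
\end{equation}
with both integrals absolutely convergent. It follows that $g\log\jp{x}$ and $g\log^+g$ are integrable. The inequality $g(y)\log\frac{1}{|x-y|}\leq g(y)\log^+g(y)+\frac{1}{|x-y|}$, used on $B_1(x)$, then shows that $U$ is locally bounded.

Set $\M{G}(\widetilde g):=\int\widetilde g\log\frac{\widetilde g}{K}dx+2\theta\int U\widetilde g\,dx$, and let $\widetilde g$ be a bounded probability density with compact support. Formula \eqref{free} also holds for $(1-s)g+s\widetilde g$, $0<s<1$, and its first term is convex. So
$$0\leq\M{F}((1-s)g+s\widetilde g)-\M{F}(g)\leq s\big(\M{G}(\widetilde g)-\M{G}(g)\big)+O(s^2),$$
and $\M{G}(g)\leq\M{G}(\widetilde g)$. Take $\widetilde g=N_R^{-1}Ke^{-2\theta U}\chi_{B_R}$, where $N_R:=\int_{B_R}Ke^{-2\theta U}dx$. This gives $\M{G}(g)\leq-\log N_R$ for all $R$. Hence $N:=\lim_{R\to\infty}N_R$ is finite and
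$$H\big(g\,dx\,\big|\,N^{-1}Ke^{-2\theta U}dx\big)=\M{G}(g)+\log N\leq0.$$
Both measures are probabilities, so they coincide. In particular $g$ is locally bounded, and smoothness follows from $(-\Delta)^mU=-\gamma g$ by elliptic regularity.
\end{proof}

\noindent\emph{Proof of Theorem \ref{pos}.} Put $\theta:=n\alpha$. If \eqref{range} holds, let $g$ be given by Proposition \ref{gibbs} and set
$$u:=\frac1n\log\big(\alpha|S^n|g\big)=p-2\alpha U+const.$$
Then $\int e^{nu}dx=\alpha|S^n|$ and $(-\Delta)^mu=2\alpha\gamma g=(n-1)!e^{nu}$. Since $U-\M{L}g$ is constant, $u$ has polynomial part $p$.

Suppose now that $\deg p=2$. After a rigid motion and up to a constant, $p=-\sum_{i=1}^ra_ix_i^2$ with $a_i>0$ and $r\geq1$. Then $d(p)=\dim V=n-r$. Let $u$ be any solution with polynomial part $p$, and let $g:=e^{nu}/(\alpha|S^n|)$. By \eqref{repr},
$$\nabla\log g(x)=n\nabla p(x)-2\theta\int\frac{x-y}{|x-y|^2}g(y)dy.$$
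For $X\in C_c^\infty(\R{n},\R{n})$ we expand $\int\diver(gX)dx=0$ and symmetrize, obtaining the Pohozaev-type identity
$$\int(\diver X+nX\cdot\nabla p)\,g\,dx=\theta\int\!\!\int\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}g(x)g(y)\,dxdy.$$
Let $\eta$ be a radially non-increasing cut-off function equal to $1$ near $0$, and let $\Pi$ be the orthogonal projection onto $V$. The fields $\eta(x/R)\Pi x$ and $\eta(x/R)x$ are Lipschitz uniformly in $R$. For the first one $X\cdot\nabla p=0$, and dominated convergence as $R\to\infty$ gives
$$n-r=\theta\int\!\!\int\frac{|\Pi(x-y)|^2}{|x-y|^2}g(x)g(y)\,dxdy<\theta.$$
For the second one $X\cdot\nabla p=2\eta(x/R)p\leq0$, and using also monotone convergence we get $\theta=n+2n\int pg\,dx<n$. These two inequalities are \eqref{range}.
\hfill$\square$

\section{Open questions}

For $Q<0$ and $n$ even, Theorem \ref{clas} describes all the solutions. In odd dimension the decomposition \eqref{repr} is still available, with $\deg p\leq n-1$, see \cite{KW}. Our proof of Proposition \ref{kato}, however, uses that the operator is local.

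\begin{open}
Does Proposition \ref{kato} hold in odd dimension?
\end{open}

For $Q>0$ we have determined which polynomials occur, but we have found the exact range of volumes only for quadratic ones, and we prove no uniqueness. Since solutions with $\alpha>1$ exist for $n\geq6$ \cite{hyd2}, condition \eqref{range} is not necessary in general.

\begin{open}
Let $Q>0$ and $\deg p\geq4$. Which values of $\alpha$ occur for the polynomial part $p$?
\end{open}

\begin{open}
Let $Q>0$ and $\deg p=2$. Is the solution with given $p$ and $\alpha$ unique up to the translations which preserve $p$?
\end{open}

\begin{thebibliography}{99}
\small

\bibitem{ati} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem{bec} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. \textbf{138} (1993), 213--242.

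\bibitem{BS} H. Brezis, W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{CLMP} E. Caglioti, P-L. Lions, C. Marchioro, M. Pulvirenti, \emph{A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description}, Comm. Math. Phys. \textbf{143} (1992), 501--525.

\bibitem{CC} S-Y. A. Chang, W. Chen, \emph{A note on a class of higher order conformally covariant equations}, Discrete Contin. Dyn. Syst. \textbf{7} (2001), 275--281.

\bibitem{CYZ} H. Chen, D. Ye, F. Zhou, \emph{On Gaussian curvature equation in $\R{2}$ with prescribed nonpositive curvature}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 3201--3214.

\bibitem{CN} K-S. Cheng, W-M. Ni, \emph{On the structure of the conformal Gaussian curvature equation on $\R{2}$}, Duke Math. J. \textbf{62} (1991), 721--737.

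\bibitem{DE} P. Dupuis, R. S. Ellis, \emph{A weak convergence approach to the theory of large deviations}, Wiley, 1997.

\bibitem{gor} E. A. Gorin, \emph{Asymptotic properties of polynomials and algebraic functions of several variables}, Russian Math. Surveys \textbf{16} (1961), 93--119.

\bibitem{hor} L. H\"ormander, \emph{The analysis of linear partial differential operators II}, Springer, 1983.

\bibitem{HYZ} X. Huang, D. Ye, F. Zhou, \emph{Normal conformal metrics with prescribed $Q$-curvature in $\R{2n}$}, arXiv:2502.16881.

\bibitem{hyd} A. Hyder, \emph{Existence of entire solutions to a fractional Liouville equation in $\R{n}$}, Rend. Lincei Mat. Appl. \textbf{27} (2016), 1--14.

\bibitem{hyd2} A. Hyder, \emph{Conformally Euclidean metrics on $\R{n}$ with arbitrary total $Q$-curvature}, Anal. PDE \textbf{10} (2017), 635--652.

\bibitem{HM} A. Hyder, L. Martinazzi, \emph{Conformal metrics on $\R{2m}$ with constant $Q$-curvature, prescribed volume and asymptotic behavior}, Discrete Contin. Dyn. Syst. \textbf{35} (2015), 283--299.

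\bibitem{kie} M. K-H. Kiessling, \emph{Statistical mechanics approach to some problems in conformal geometry}, Physica A \textbf{279} (2000), 353--368.

\bibitem{KW} T. K\"onig, Y. Wang, \emph{Singular metrics of constant negative $Q$-curvature in Euclidean spaces}, arXiv:2209.00883.

\bibitem{lin} C-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R{n}$}, Comment. Math. Helv. \textbf{73} (1998), 206--231.

\bibitem{mar1} L. Martinazzi, \emph{Classification of solutions to the higher order Liouville's equation on $\R{2m}$}, Math. Z. \textbf{263} (2009), 307--329.

\bibitem{mar2} L. Martinazzi, \emph{Conformal metrics on $\R{2m}$ with constant $Q$-curvature}, Rend. Lincei Mat. Appl. \textbf{19} (2008), 279--292.

\bibitem{MS} V. Maz'ya, T. Shaposhnikova, \emph{On pointwise interpolation inequalities for derivatives}, Math. Bohem. \textbf{124} (1999), 131--148.

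\bibitem{ser} S. Serfaty, \emph{Lectures on Coulomb and Riesz gases}, arXiv:2407.21194.

\bibitem{ste} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{str} P. Strzelecki, \emph{Gagliardo--Nirenberg inequalities with a BMO term}, Bull. London Math. Soc. \textbf{38} (2006), 294--300.

\bibitem{wat} S. Watanabe, \emph{Algebraic geometry and statistical learning theory}, Cambridge University Press, 2009.

\bibitem{WY} J. Wei, D. Ye, \emph{Nonradial solutions for a conformally invariant fourth order equation in $\R{4}$}, Calc. Var. Partial Differential Equations \textbf{32} (2008), 373--386.

\end{thebibliography}

\end{document}
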